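# Optimal explicit exponential rates in the renewal theorem for spread-out distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Christen and Fontbona gave an explicit exponential rate in the renewal theorem for inter-arrival laws with an exponential moment and a uniform component. Their rate is exponentially small in the ratio of the mean to the width of the component. Under the same hypotheses we prove a rate that is polynomial in the parameters, with a universal prefactor, and we show that it is optimal up to a universal factor. Our general criterion admits every rate that theirs does. For each slowly mixing spread-out law, it recovers the true rate with asymptotically sharp constant.

## 1. Setting and previous results

Let $X>0$ have law $F$, mean $\mu$ and tail $\bar F$. Put $\phi(z)=\mathbb E e^{zX}$, and assume throughout that $\phi(\alpha)<\infty$ for some $\alpha>0$. Let $(S_n)$ be the random walk with step law $F$ and $S_0=0$, and let $U=\sum_{n\ge0}F^{*n}$. The residual life is
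$$B_t=\min\{S_n-t:\ S_n>t\},\qquad t\in\mathbb R,$$
and the process with delay $x\ge 0$ is $B^x_t=B_{t-x}$. It is Markov, with stationary law $F_e(dy)=\bar F(y)\,dy/\mu$.

Write $\|\cdot\|$ for total variation distance (the supremum over sets), and set
$$d(t)=\|\mathrm{law}(B_t)-F_e\|,\qquad d_x(t)=\|\mathrm{law}(B^x_t)-\mathrm{law}(B_t)\|.$$
The true rate of convergence is $\gamma_*=\sup\{\gamma:\ d(t)=O(e^{-\gamma t})\text{ as }t\to\infty\}$.

It suffices to bound $d$. By the Markov property $d$ is nonincreasing, so $d_x(t)\le 2d(t-x)$. The maximal coupling theorem for càdlàg processes [SS] gives a coupling of $B^x$ and $B^0$ whose coupling time satisfies
$$\mathbb P(T^*(x)>t)=d_x(t)\le 2d(t-x),\qquad t\geq 0.\tag{1}$$
No coupling has a smaller tail than $d_x$. Also, for Borel $\Lambda\subset(0,s]$, the identity $U(t+\Lambda)=\mathbb E\,U(\Lambda-B_t)$ gives
$$\big|U(t+\Lambda)-|\Lambda|/\mu\big|\le U([0,s])\,d(t).$$

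The uniform component hypothesis is
$$F(dx)\ge \eta\,u(x)\,dx,\qquad u=\tfrac1{2L}\mathbf 1_{[c-L,c+L]},\qquad 0<L\le c,\quad \eta>0.\tag{U}$$
The best explicit exponential bound I know for this class is the following.

**Theorem (Bardet–Christen–Fontbona [BCF, Theorem 1]).** *Assume (U). Let $\beta>0$, $\delta\in(0,1)$ and $\theta\in(0,1]$, with $\phi((1+\delta)\beta)<\infty$. Put*
$$R=\frac1{2\beta}\log\frac{\phi((1+\delta)\beta)}{1-\phi(-(1-\delta)\beta)},\qquad k=\lceil R/L\rceil,\qquad q=(\eta/2)^k.$$
*Let $\bar{\mathcal L}$ be the moment generating function of the maximum of two independent copies of $X$, each conditioned to exceed $c+L$. If*
$$e^{\theta\beta(R+\lfloor R/L\rfloor c)}\,\bar{\mathcal L}(\theta\beta)\,(1-q)<1,\tag{2}$$
*then some coupling satisfies $\mathbb P(T^*(x)>t)\le C(x)e^{-\theta\delta\beta t}$ for $t\ge x$, with $C(x)$ explicit.*

The other relevant results are these.

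- It is classical that the rate is governed by the roots of $\phi=1$ and by the singular parts of the $F^{*n}$; see Stone [St] and Sgibnev [Sg]. This theory does not give explicit constants.
- Kartashov [K] gives explicit power rates. Recent coupling results [H, KZ] give power rates, or bounds conditional on further coupling estimates.
- For *arithmetic* laws with an atom at $1$, Baxendale [Bx] and Bednorz [Be] give explicit geometric rates with polynomial dependence on the parameters. Baxendale shows that the cubic order of his rate is optimal when the other parameters are fixed.

## 2. New results

For $\gamma>0$ with $\phi''(\gamma)=\mathbb E X^2e^{\gamma X}<\infty$, define
$$\varepsilon=\phi(\gamma)-1,\qquad m=\frac{\phi''(\gamma)}{\phi'(\gamma)},\qquad \kappa=\inf_{\omega\ge\pi/m}|1-\phi(i\omega)|.$$
When $\varepsilon<\kappa$, put $A=\max\{1,\varepsilon/(\kappa-\varepsilon)\}$. Under (U), put
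$$r(h)=\min\Big\{1,\ \frac ch,\ \frac{L}{\min(c,h)}\Big\},\qquad h>0.$$

**Theorem 1 (explicit bounds).** *The following hold for all $t\in\mathbb R$.*

*(a) If (U) holds and $\varepsilon<\min(\kappa,\eta)$, then*
$$d(t)\le \frac{35A}{1-\varepsilon/\eta}\Big(1+\frac{\sqrt{\varepsilon/\eta}}{r(m)}\Big)e^{-\gamma t}.$$

*(b) If (U) holds, then $\kappa\ge\frac23\eta\, r(m)^2$. If also $\varepsilon\le\frac13\eta\, r(m)^2$, then $d(t)\le 83e^{-\gamma t}$.*

*(c) Without assuming (U), suppose that $\varepsilon<\kappa$ and that $e^{\gamma x}F^{*N}(dx)\ge g(x)\,dx$ for some $N\ge1$ and $0\le g\in L^2$. If $\tau:=\int g-(\phi(\gamma)^N-1)>0$, then*
$$d(t)\le 3A\sqrt{2/\gamma}\;\tau^{-1}\|g\|_2\,e^{-\gamma t}.$$

**Theorem 2 (the optimal rate for the class).** *Let $M\ge e$, $\ell=\alpha^{-1}\log M$ and*
$$\Gamma=\frac{\eta\,r(\ell)^2}{\ell}.$$

*(a) If (U) holds and $\phi(\alpha)\le M$, then $d(t)\le83e^{-\Gamma t/14}$. Hence, for each $x\ge0$, there is a coupling with*
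$$\mathbb P(T^*(x)>t)\le166\,e^{-\Gamma(t-x)/14}.$$

*(b) There is a universal constant $C$ with the following property. Whenever $\eta\le\frac12$ and $\eta\int e^{\alpha x}u(x)\,dx\le M/2$, some law satisfying (U) and $\phi(\alpha)\le M$ has $\gamma_*\le C\Gamma$. For this law and every $x>0$, no coupling achieves a rate larger than $C\Gamma$.*

When $c\le\ell$, the rate is $\Gamma=(\eta/\ell)\min(c/\ell,L/c)^2$. The conditions in (b) say that the uniform component uses at most half of the mass and half of the moment bound. The restriction $M\ge e$ costs no generality in (a), but optimality is claimed only in the stated range.

The next theorem treats each law individually. Recall that $F$ is *spread out* if some $F^{*N}$ is not purely singular. Let
$$\gamma_{\rm sing}=\sup\Big\{\gamma\ge0:\ \int e^{\gamma x}(F^{*N})_{\rm sing}(dx)<1\text{ for some }N\geq 1\Big\}.$$

**Theorem 3 (the rate of each law).** *Let $F$ be spread out. Choose $h>0$ with $\mathbb E X^2e^{X/h}\le h\mu$, as holds for all large $h$, and put*
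$$\lambda=\frac1\mu\inf_{\omega\ge\pi/h}|1-\phi(i\omega)|.$$
*Then*
$$\min\Big\{\gamma_{\rm sing},\frac{\lambda}{1+\lambda h}\Big\}\le\gamma_*\le\gamma_{\rm sing},$$
*and Theorem 1(c) applies to every positive $\gamma$ below the left side. If $\lambda h<1/16$, then also*
$$\gamma_*\le\lambda\big(1+3\sqrt{\lambda h}\big).$$
*If $F$ has no singular continuous part, $\gamma_{\rm sing}$ can be omitted from the lower bound.*

**Proposition 4 (comparison with [BCF]).** *Every rate $\gamma=\theta\delta\beta$ allowed by (2) satisfies the hypotheses of Theorem 1(a). Every such rate also satisfies*
$$\gamma<\frac2\mu\Big(\frac\eta2\Big)^{\mu/(2L)}.$$

**Example 1.** For the folded standard Gaussian, the numerically optimized rate in [BCF] is $0.001306$. Apply Theorem 1(c) with $\gamma=\frac12$, $N=1$, and $g$ the density of $e^{x/2}F(dx)$. Then $\tau=1$, $\varepsilon<0.568$ and $m<1.5$. Since $\operatorname{Re}\phi(i\omega)=e^{-\omega^2/2}$, we have $\kappa\ge1-e^{-2}$, so $A<1.92$. Finally $\|g\|_2^2\le2e^{1/4}/\sqrt\pi$. Therefore
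$$d(t)\le14\,e^{-t/2}.$$

**Example 2.** Let $F=\eta u+(1-\eta)\delta_c$, and let $L\to0$ with $\eta,c$ fixed. Take $h=2c$ in Theorem 3. Here
$$\operatorname{Re}(1-\phi(i\omega))\ge\eta\big(1-\cos(c\omega)\operatorname{sinc}(L\omega)\big),\qquad \operatorname{sinc}y=\frac{\sin y}{y},$$
and the right side equals $|1-\phi(i\omega)|$ at $\omega=2\pi/c$. The right side stays bounded below on compact subsets of $(0,2\pi/c)$, and is always at least $\eta(1-|\operatorname{sinc}L\omega|)$. Hence
$$\gamma_*\sim\lambda\sim\frac{2\pi^2\eta L^2}{3c^3}.$$
Theorem 1 attains this rate asymptotically. The rates of [BCF] are below $(2/c)(\eta/2)^{c/(2L)}$.

## 3. From a zero-free strip to total variation

The first lemma is a continuous counterpart of arguments in [Bx, Be], which also compare the transform with its values at purely oscillatory arguments.

**Lemma 5.** *Suppose $\varepsilon<\kappa$. On the half-plane $\operatorname{Re}z\le\gamma$, the function $|1-\phi|$ is bounded away from zero outside each neighbourhood of $0$. On the line $\operatorname{Re}z=\gamma$, we have $|1-\phi|\ge\varepsilon/(3A)$.*

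*Proof.* Put $\Omega=\pi/m$. By conjugation it suffices to consider $z=s+i\omega$ with $\omega\ge0$.

For $|s|\le\gamma$ we have $|\phi(s+i\omega)-\phi(i\omega)|\le\mathbb E|e^{sX}-1|\le\varepsilon$. Thus
$$|1-\phi(s+i\omega)|\ge\kappa-\varepsilon\qquad(|s|\le\gamma,\ \omega\ge\Omega).\tag{3}$$

Next, $\sin y\ge y-y^2/\pi$ for $y\ge0$. On $[0,\pi/2]$ this follows from $\sin y\ge y-y^3/6$, on $[\pi/2,\pi]$ from symmetry, and beyond $\pi$ from $\sin y\ge\pi-y$. Since $\phi'$ is log-convex, $\phi''(s)/\phi'(s)\le m$ for $s\le\gamma$. Therefore
$$\operatorname{Im}\phi(s+i\omega)\ge\phi'(s)\,\omega(1-\omega/\Omega)\qquad(s\le\gamma).\tag{4}$$

Also $\phi(s)>1$ for $s>0$, and $|\phi(s+i\omega)|\le\phi(s)<1$ for $s<0$. So $0$ is the only root of $\phi=1$ in the half-plane. Outside the compact rectangle $|s|\le\gamma$, $|\omega|\le\Omega$, we have $|1-\phi|\ge\min\{\kappa-\varepsilon,1-\phi(-\gamma)\}$. The first assertion follows by compactness.

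For the second, put $f(\omega)=|1-\phi(\gamma+i\omega)|$ and note that $\varepsilon/A=\min(\varepsilon,\kappa-\varepsilon)$. We have $f\ge\varepsilon/A$ at $0$ and, by (3), on $[\Omega,\infty)$. For $0<\omega<\Omega$, let $y=\min(\omega,\Omega-\omega)$. Since $f$ is $\phi'(\gamma)$-Lipschitz, $f(\omega)\ge\varepsilon/A-\phi'(\gamma)y$. By (4), $2f(\omega)\ge\phi'(\gamma)y$. Adding these gives the claim. ∎

For a measure or density $\rho$, write $\tilde\rho=e^{\gamma x}\rho$ and $\hat\rho(z)=\int e^{zx}\rho(dx)$. Call a probability measure $\rho$ on $[0,\infty)$ *admissible* if $\rho*U\le U$. The measures $\delta_0$ and $F$ are admissible, and so are convolutions and mixtures of admissible measures.

**Lemma 6.** *Suppose $\varepsilon<\kappa$. If $\rho$ is an admissible density with $\tilde\rho\in L^1\cap L^2$, then*
$$d(t)\le3A\sqrt{2/\gamma}\,\|\tilde\rho\|_2\,e^{-\gamma t}\qquad(t\in\mathbb R).$$

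*Proof.* Let $v$ be the density of $\rho*U$, extended by zero to the negative axis. Put $w=v-1/\mu$ on all of $\mathbb R$. For $\operatorname{Re}z<0$,
$$\int_0^\infty e^{zt}w(t)\,dt=W(z):=\frac{\hat\rho(z)}{1-\phi(z)}+\frac1{\mu z}.$$
The poles at $0$ cancel. By Lemma 5, $W$ is holomorphic on $\operatorname{Re}z<\gamma$ and continuous up to the boundary.

The $L^2$ norms of $W$ on vertical lines in this half-plane are uniformly bounded. Indeed, $W$ is bounded near $0$, and elsewhere $|W|\le\text{const}\cdot(|\hat\rho|+1/|z|)$, while $\|e^{sx}\rho\|_2\le\|\tilde\rho\|_2$ for $s\le\gamma$.

By the Paley–Wiener theorem and uniqueness of Laplace transforms, $\tilde w\mathbf 1_{[0,\infty)}$ is in $L^2$, with Fourier transform $W(\gamma+i\omega)$. On the same line, the restriction of $w$ to the negative axis has transform $-1/(\mu z)$. So $\tilde w$ has Fourier transform $\hat\rho/(1-\phi)$ evaluated at $\gamma+i\omega$. Plancherel's theorem and Lemma 5 give
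$$\|\tilde w\|_2\le\frac{3A}{\varepsilon}\|\tilde\rho\|_2.\tag{5}$$

Let $\Lambda\subset(0,\infty)$ be Borel. Decomposing at the last renewal up to time $t$ and using admissibility,
$$\mathbb P(B_t\in\Lambda)\ge\int_{(-\infty,t]}F(\Lambda+t-s)\,U(ds)\ge\int_{-\infty}^tF(\Lambda+t-s)\,v(s)\,ds.$$
On the other hand, $F_e(\Lambda)=\mu^{-1}\int_{-\infty}^tF(\Lambda+t-s)\,ds$. Since $d(t)=\sup_\Lambda\{F_e(\Lambda)-\mathbb P(B_t\in\Lambda)\}$, we get
$$d(t)\le\int_{-\infty}^t|w(s)|\,\bar F(t-s)\,ds.$$
Now $\int_0^\infty e^{\gamma x}\bar F(x)\,dx=\varepsilon/\gamma$, so Young's inequality and (5) give $\|\tilde d\|_2\le3A\|\tilde\rho\|_2/\gamma$. As $d$ is nonincreasing, $\|\tilde d\|_2^2\ge d(t)^2e^{2\gamma t}/(2\gamma)$. ∎

**Proof of Theorem 1(c).** We use Stone's splitting [St]. Put
$$G=e^{-\gamma x}g(x)\,dx,\qquad H=F^{*N}-G,\qquad K=G*\sum_{j\ge0}H^{*j}.$$
Then $K$ is a probability measure. Iterating $U\ge F^{*N}*U=G*U+H*U$ shows that $K$ is admissible. The measure $\tilde H$ has mass $1-\tau$, so
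$$\tilde K=\tau^{-1}g*(\text{a probability measure}).\tag{6}$$
Apply Lemma 6 with $\rho=K$. ∎

## 4. Proof of Theorem 1(a) and (b)

To obtain a universal prefactor, we construct an admissible density that is spread over a length of order $1/\gamma$. We use three standard facts.

- **Lorden's inequality** [Lo], combined with the strong Markov property. The renewal measure of a positive variable $Y$, including its atom at $0$, gives each interval $I$ mass at most $(|I|+\mathbb EY^2/\mathbb EY)/\mathbb EY$.
- **Ball's inequality** [Ba]. For $a\ge2$, $\int_{\mathbb R}|\operatorname{sinc}y|^a\,dy\le\pi\sqrt{2/a}$.
- **Level sets.** If $\nu(I)\le b_1(|I|+b_2)$ for all intervals $I$, and $f$ is a unimodal probability density, then integrating over the level sets of $f$ gives
$$\|f*\nu\|_\infty\le b_1(1+b_2\|f\|_\infty).\tag{7}$$

**Proof of (a).** Put $n=\eta/\varepsilon>1$, $a=\lfloor n\rfloor\ge n/2$ and $\xi=1/(r(m)\sqrt n)$.

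*Step 1: the density.* Let $K$ be as in (6), with $N=1$ and $g=\eta u$, so that $\tau=\eta-\varepsilon$. Define
$$P_s=e^{-s}\sum_{j\ge0}\frac{s^j}{j!}F^{*j},\qquad \sigma=\frac{\varepsilon}{1-e^{-1}}\int_0^{1/\varepsilon}e^{-s\varepsilon}P_s\,ds,\qquad \rho=K^{*a}*P_{1/(10\varepsilon)}*\sigma.$$
All of these are admissible. We compute the tilt of each factor of $\rho$.

By (6), $\tilde K^{*a}$ is $(1-1/n)^{-a}u^{*a}$ convolved with a probability measure. Here $(1-1/n)^{-a}\le e/(1-1/n)$.

Next, $\tilde P_s=e^{s\varepsilon}\Pi_s$, where $\Pi_s$ is the compound Poisson law with Lévy measure $s\tilde F$. Since $\tilde F\ge\eta u$, the law $\Pi_{1/(10\varepsilon)}$ has the convolution factor $Q=\sum_jp_ju^{*j}$, where $(p_j)$ is the Poisson law of mean $n/10$.

Finally, $\tilde\sigma=(1-e^{-1})^{-1}\nu$, where $\nu$ is the probability measure
$$\nu=\varepsilon\int_0^{1/\varepsilon}\Pi_s\,ds\ \le\ \varepsilon\int_0^\infty\Pi_s\,ds=\frac{\varepsilon}{\phi(\gamma)}\sum_{j\ge0}\Big(\frac{\tilde F}{\phi(\gamma)}\Big)^{*j}.$$
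Lorden's inequality and $\varepsilon\le\gamma\phi'(\gamma)$ give
$$\nu(I)\le\gamma(|I|+m).\tag{8}$$

Let $f=u^{*a}*Q*\nu$. This is a probability density, so $\|f\|_2^2\le\|f\|_\infty$. Hence $\tilde\rho\in L^1$ and
$$\|\tilde\rho\|_2\le\frac{e^{1.1}}{(1-e^{-1})(1-1/n)}\,\|f\|_\infty^{1/2}.\tag{9}$$

*Step 2: we show that $\|f\|_\infty\le3\gamma(1+\xi)^2$.* The density $u^{*a}$ is log-concave, hence unimodal. Fourier inversion and Ball's inequality give
$$\|u^{*a}\|_\infty\le\frac1{2L}\sqrt{\frac2a}\le\frac1{L\sqrt n},$$
and this also holds trivially when $a=1$.

If $m\le c$, then $r(m)\le L/m$. By (7) and (8), $\|f\|_\infty\le\|u^{*a}*\nu\|_\infty\le\gamma(1+\xi)$.

Now suppose $m>c$, so that $r(m)=\min(c/m,L/c)$. For $j\ge1$, the measure $V_j=\sum_{i=0}^{j-1}u^{*i}$ has mass $j$ and is supported in $[0,2cj]$. Lorden's inequality gives $V_j(I)\le(|I|+4c/3)/c$. The function $y\mapsto V_j(I-y)$ vanishes outside an interval of length $|I|+2cj$. So (8) yields
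$$(V_j*\nu)(I)\le\min\Big\{j,\frac{|I|+4c/3}{c}\Big\}\,\gamma\,(|I|+2cj+m)\le\gamma\Big(3j+\frac mc\Big)\Big(|I|+\frac{4c}3\Big).$$
This bound is preserved under convolution with a probability measure.

Let $p^*=\max_i p_i$. Using $1-\cos y\ge2y^2/\pi^2$ on $[-\pi,\pi]$,
$$p^*\le\frac1{2\pi}\int_{-\pi}^\pi e^{-(n/10)(1-\cos y)}\,dy\le\sqrt{\frac{10\pi}{8n}}\le\frac2{\sqrt n}.$$
For $0<y<p^*$, the set $\{i:p_i>y\}$ consists of $j(y)$ consecutive integers starting at some $i(y)$. Thus
$$Q=\int_0^{p^*}u^{*i(y)}*V_{j(y)}\,dy,\qquad\int_0^{p^*}j(y)\,dy=1.$$
It follows that
$$(Q*\nu)(I)\le\gamma(3+p^*m/c)(|I|+4c/3)\le\gamma(3+2\xi)(|I|+4c/3).$$
By (7), $\|f\|_\infty\le\gamma(3+2\xi)(1+4\xi/3)\le3\gamma(1+\xi)^2$.

*Step 3.* Combine Step 2, (9) and Lemma 6. The resulting numerical constant is $3\sqrt6\,e^{1.1}/(1-e^{-1})<35$. ∎

**Proof of (b).** Put
$$D(\omega)=\int(1-\cos\omega x)\,u(x)\,dx=1-\cos(c\omega)\operatorname{sinc}(L\omega).$$
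Then $|1-\phi(i\omega)|\ge\mathbb E(1-\cos\omega X)\ge\eta D(\omega)$.

Let $\omega\ge\pi/m$. If $L\omega\ge\pi$, then $D\ge1-1/\pi>2/3$. Otherwise $0\le\operatorname{sinc}(L\omega)\le1-L^2\omega^2/\pi^2$ by Euler's product, and there are three cases.

- If $c\omega\le\pi/2$, then $D\ge1-\cos c\omega\ge4c^2\omega^2/\pi^2\ge4c^2/m^2$.
- If $\pi/2\le c\omega\le3\pi/2$, then $D\ge1$.
- If $c\omega\ge3\pi/2$, then $D\ge L^2\omega^2/\pi^2\ge\max\{9L^2/(4c^2),L^2/m^2\}$.

Hence
$$\kappa\ge\eta D_m,\qquad D_m:=\min\Big\{\frac23,\ \frac{4c^2}{m^2},\ \max\Big(\frac{9L^2}{4c^2},\frac{L^2}{m^2}\Big)\Big\}\ge\frac23r(m)^2.\tag{10}$$
If $\varepsilon\le\eta r(m)^2/3$, then $\varepsilon\le\kappa/2$ and $A=1$. The prefactor in (a) is then at most $35\cdot\frac32(1+3^{-1/2})<83$. ∎

## 5. Proof of Theorem 2

Rescale time so that $\ell=1$. Then $M=e^\alpha$ with $\alpha\ge1$, and $\Gamma=\eta r(1)^2$.

**Proof of (a).** By Jensen's inequality, $\phi(1)\le e$. Take $\gamma=\Gamma/14\le1/14$. Then
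$$\phi^{(j)}(\gamma)\le e\sup_{x>0}x^je^{-13x/14}=e\Big(\frac{14j}{13e}\Big)^j,$$
so $\phi'(\gamma)$ and $\phi'''(\gamma)$ are both less than $14/3$. By Cauchy–Schwarz, $m^2\phi'(\gamma)\le\phi'''(\gamma)$. Hence $\phi'(\gamma)\max(1,m^2)\le14/3$.

The function $r(h)$ is nonincreasing and $hr(h)$ is nondecreasing, so $r(m)\ge r(1)/\max(1,m)$. Therefore
$$\varepsilon\le\gamma\phi'(\gamma)\le\frac{\eta r(1)^2}{3\max(1,m^2)}\le\frac{\eta r(m)^2}3.$$
Apply Theorem 1(b) and (1). ∎

For the converse we use the classical fact that roots of $\phi=1$ limit the rate.

**Lemma 7.** *Let $F$ be spread out. Suppose $\phi(z_0)=1$, where $z_0\ne0$ and $\phi$ is finite at some real point larger than $\operatorname{Re}z_0$. If $x>0$ and $d_x(t)=O(e^{-\gamma t})$, then $\gamma\le\operatorname{Re}z_0$. In particular, $\gamma_*\le\operatorname{Re}z_0$.*

*Proof.* Since $F$ is nonarithmetic, $\operatorname{Re}z_0>0$. Put $b(t)=\mathbb Ee^{-B_t}$, which equals $e^t$ for $t<0$. Summing over renewal cycles gives, for $-1<\operatorname{Re}z<0$,
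$$\int_{\mathbb R}e^{zt}b(t)\,dt=\frac1{z+1}+\frac{\phi(z)-\phi(-1)}{(z+1)(1-\phi(z))}=\frac{1-\phi(-1)}{(z+1)(1-\phi(z))}.$$
So $J(z)=\int e^{zt}(b(t-x)-b(t))\,dt$ satisfies
$$(z+1)(1-\phi(z))J(z)=(e^{zx}-1)(1-\phi(-1)).$$
Since $|b(t-x)-b(t)|\le d_x(t)$, the function $J$ is holomorphic on $-1<\operatorname{Re}z<\gamma$. If $\gamma>\operatorname{Re}z_0$, the identity extends to $z_0$ and gives $e^{z_0x}=1$. This contradicts $\operatorname{Re}z_0>0$. ∎

**Proof of (b).** Consider laws $F=\eta u+(1-\eta)H$, where $H$ is a probability measure on $[\frac18,\frac14]$. They all satisfy $\phi(\alpha)\le M$, because $e^{\alpha/4}\le M/2$. By Lemma 7, it suffices to choose $H$ so that $\phi=1$ has a nonzero root with real part at most $C\Gamma$.

There are a universal constant $C_0$ and a frequency $\omega\ge16\pi$ with $D(\omega)\le C_0r(1)^2$. To see this, take the better of two choices.

- For $\omega=16\pi$, we have $D(\omega)\le\min\{2,(16\pi c)^2\}$.
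- For the least multiple $\omega$ of $2\pi/c$ with $\omega\geq 16\pi$, we have $\omega\le18\pi/\min(c,1)$ and $D(\omega)\le L^2\omega^2/6$.

Put $s=96C_0\Gamma$ and $z=s+i\omega$.

*Case 1: $2cs\le1$.* Let $Y$ have density $u$. Then $1\le e^{sY}\le e$. As $\eta\le\frac12$, this gives $|1-\eta e^{sY}|\le1-\eta$. Hence
$$
\begin{aligned}
|1-\eta\hat u(z)|^2&\le\mathbb E\big[(1-\eta e^{sY})^2+2\eta e^{sY}(1-\cos\omega Y)\big]\\
&\le(1-\eta)^2\big(1+24\eta D(\omega)\big)\le(1-\eta)^2e^{s/4}.
\end{aligned}
$$
So $\zeta=(1-\eta\hat u(z))/(1-\eta)$ has modulus at most $e^{s/8}$.

The curve $x\mapsto e^{zx}$, $x\in[\frac18,\frac14]$, makes at least one full turn around $0$ and has modulus at least $e^{s/8}$. Thus $\zeta$ lies on a segment joining two points of the curve with opposite arguments. This gives a two-point law $H$ with $\hat H(z)=\zeta$, that is, $\phi(z)=1$.

*Case 2: $2cs>1$.* Since $\Gamma\le\eta$, we have $1/\eta<192C_0c$. Jensen's inequality gives $\eta e^{\alpha c}\le\eta\hat u(\alpha)\le e^\alpha$. Hence
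$$c\le1+\log(1/\eta)\le1+\log(192C_0c),$$
so $c\le C_1$ for a universal $C_1\ge1$.

Take $H=\delta_{1/4}$. Then $F_e$ is supported in $[0,2C_1]$ and has density at most $1/\mu\le8$. Its variance is therefore at least $1/(12\cdot 8^2)=1/768$.

Suppose the entire function $\hat F_e(z)=(\phi(z)-1)/(\mu z)$ has no zero in $|z|<T$. Then $f=\log\hat F_e$ satisfies $f(0)=0$ and $\operatorname{Re}f\le2C_1T$ on that disc. Carathéodory's coefficient inequality gives
$$\frac1{768}\le f''(0)\le\frac{4\cdot2C_1T}{T^2},$$
so $T\le6144C_1$. There is thus a nonzero root of $\phi=1$ of modulus at most $6144C_1\le12288C_1^2s$, which is a universal multiple of $\Gamma$. ∎

## 6. Proof of Theorem 3

*Lower bound.* Let $0<\gamma<\lambda/(1+\lambda h)$. Then $\gamma<1/h$, so $\phi''(\gamma)\le h\mu$ and $m\le h$. Consequently
$$\varepsilon\le\mu\gamma(1+\gamma h/2)<\mu\lambda\le\kappa.\tag{11}$$
If also $\gamma<\gamma_{\rm sing}$, choose $N$ so that the singular part of $e^{\gamma x}F^{*N}$ has mass less than $1$. Let $g$ be the density of its absolutely continuous part, truncated at a level high enough that $\tau>0$. Theorem 1(c) then applies.

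*Laws without singular continuous part.* Write $F=F_a+F_d$, where $F_a$ is absolutely continuous of mass $p$ and $F_d$ is discrete. By almost periodicity, $\hat F_d(i\omega_j)\to1-p$ along some sequence $\omega_j\to\infty$. The Riemann–Lebesgue lemma then gives $\mu\lambda\le p$. For $\gamma$ as in (11), we get $\hat F_d(\gamma)\le1+\varepsilon-p<1$. So $\gamma_{\rm sing}\ge\lambda/(1+\lambda h)$.

*The bound $\gamma_*\le\gamma_{\rm sing}$.* Let $\mathcal N$ be a Lebesgue-null Borel set carrying the singular parts of all $F^{*n}$, $n\ge0$. The law of $S_n$ restricted to $\mathcal N^c$ is absolutely continuous. So, almost surely, the walk never returns to $\mathcal N$ after leaving it. Since $F$ is spread out, $\mathbb P(S_n\in\mathcal N)\to0$.

Let $Z$ be the last point of the walk in $\mathcal N$. As $F_e$ is absolutely continuous,
$$\mathbb P(Z>t)\le\mathbb P(t+B_t\in\mathcal N)\le d(t).$$
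For $0<\gamma<\gamma_*$ we thus have $\mathbb Ee^{\gamma Z}<\infty$, and
$$\mathbb E[e^{\gamma S_n};S_n\in\mathcal N]\le\mathbb E[e^{\gamma Z};S_n\in\mathcal N]\to0.$$
Hence $\gamma\le\gamma_{\rm sing}$.

*The upper bound in terms of $\lambda$.* Put $\psi=(\phi-1)/\mu$. Choose $\omega\ge\pi/h$ such that $l=|\psi(i\omega)|$ satisfies $y:=\sqrt{lh}\le1/4$. Here $l>0$, since $F$ is nonarithmetic.

We have $\mathbb E|e^{i\omega X}-1|^2=2\operatorname{Re}(1-\phi(i\omega))\le2\mu l$ and $\mathbb EX^2\le h\mu$. By Cauchy–Schwarz, $|\psi'(i\omega)-1|\le\sqrt2\,y$. Also $|\psi''|\le h$ on $\operatorname{Re}z\le1/h$. On the circle $|\zeta|=l(1+3y)<1/h$, Taylor's formula gives
$$|\psi(i\omega+\zeta)-\zeta|\le l\Big[1+\sqrt2\,y(1+3y)+\tfrac12y^2(1+3y)^2\Big]<l(1+3y)=|\zeta|.$$
The strict inequality holds because $\sqrt2\cdot\frac74+\frac18(\frac74)^2<3$.

By Rouché's theorem, $\psi$ has a zero within distance $l(1+3y)$ of $i\omega$. This zero is not $0$, since $\omega\ge\pi/h$. Lemma 7 gives $\gamma_*\le l(1+3y)$. Now choose $\omega$ so that $l\to\lambda$. ∎

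## 7. Proof of Proposition 4

Put $a=(1+\delta)\beta$, $b=(1-\delta)\beta$, $v=2\delta/(1+\delta)<1$ and $\varrho=c/L\ge1$.

*Bound on $\varepsilon$.* Since $\bar{\mathcal L}(\theta\beta)\ge e^{\theta\beta(c+L)}$, condition (2) gives $\theta\beta(R+kc+L)<-\log(1-q)$. As $R\le kL$,
$$\theta\beta R<\frac{-\log(1-q)}{\varrho+1+1/k}\le q.\tag{12}$$
Also $e^{a\mu}\le\phi(a)\le e^{2\beta R}$, so $R\ge\mu/2$. Hence $\gamma<q/R\le(2/\mu)(\eta/2)^{\mu/(2L)}$, which is the second assertion.

Jensen's inequality gives $\phi(\gamma)\le\phi(a)^{\gamma/a}\le e^{v\theta\beta R}$. Combining this with the first inequality in (12), Bernoulli's inequality and $q/(1-q)\le\eta/(2^k-1)$, we get
$$\frac\varepsilon\eta<v\chi,\qquad \chi:=\frac1{(\varrho+1+1/k)(2^k-1)}.$$

*Bound on $m$.* By log-convexity, $\phi'(y)\ge\phi'(\gamma)e^{m(y-\gamma)}$ for $y<a$. Since $a-\gamma\ge\beta$,
$$\phi(a)=\int_{-\infty}^a\phi'\ge\frac{\phi'(\gamma)e^{m\beta}}m,\qquad 1-\phi(-b)\le b\,\phi'(\gamma).$$
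Thus $2\beta R\ge m\beta-\log(bm)\ge m\beta-bm/2$, which gives $m\le4kL/(1+\delta)$. Maximizing over $\delta$,
$$vm\le2kL,\qquad vm^2\le\tfrac{128}{27}k^2L^2<5k^2L^2.$$

*Conclusion.* We compare $v\chi$ with each of the three terms of $D_m$ in (10).

1. We have $v\chi\le1/3$.
2. Since $k^2/(2^k-1)\le4/3$, we have $v\chi m^2\le\frac{10}3L^2<4c^2$.
3. If $k\ge2$ or $\varrho\le6$, then $v\chi mc\le2k\varrho\chi L^2\le\frac32L^2$, so
$$v\chi\le\frac{3L}{2c}\cdot\frac Lm\le\max\Big(\frac{9L^2}{4c^2},\frac{L^2}{m^2}\Big).$$
If $k=1$ and $\varrho>6$, then $v\chi m^2\le5L^2/8$, and the same maximum bounds $v\chi$.

Hence $\varepsilon<\eta D_m\le\min(\kappa,\eta)$. ∎
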